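\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\bar x}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Universality of phase diagrams in non-linear urns\\ with interacting types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the urn of Costa and Jordan, in which colour $i$ is added with probability proportional to $\sum_j a_{ij}x_j^\beta$, and show that for $\beta>1$ it is dynamically universal. Take any smooth family of inward-pointing vector fields on a ball, indexed by $\beta$ in a compact subinterval of $(1,\infty)$. We construct a single directed graph whose urn, for each such $\beta$, almost surely follows a Lebesgue-typical trajectory of an arbitrarily small perturbation of the given field. Hence every finite sequence of phases occurs, where the possible limit sets in each phase form a prescribed finite list of points, cycles, hyperbolic attractors or Lorenz attractors. One graph can also have uncountably many phase transitions, or infinitely many limit cycles of positive probability. For every $\beta>1$ we find a Lorenz attractor with only four colours, which is the least possible number.
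\end{abstract}

\section{Introduction and definitions}

A reinforced urn is a growing collection of coloured balls in which the colours already present bias the colour of the next ball; see Pemantle \cite{Pem} for background. The first question about such a model is how the proportions of the colours behave in the long run. If the bias may be any function of the proportions, as in Bena\"{\i}m and Hirsch \cite{BH}, then any differential equation can be built into the model. Concrete models have a fixed non-linearity and finitely many parameters. For these the usual outcome is convergence to a point, and occasionally cycling \cite{Ben97,HJ}.

This paper concerns the model of Costa and Jordan \cite{CJ}, defined as follows. Fix $\beta>0$ and a non-negative $d\times d$ matrix $A$ with no zero row or column. Let $x(n)\in\mathbb N^d$ count the balls of each colour when the urn holds $n$ balls. We start at some $n_0$ with every colour present. With $(\cF_n)$ the natural filtration and powers taken coordinatewise, the rule is
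\begin{equation}\label{model}
\pr\bigl(x(n+1)=x(n)+\mathbf e_i\mid\cF_n\bigr)=H_i(x(n)),\qquad H(x)=\frac{Ax^\beta}{\one^TAx^\beta}.
\end{equation}
The proportions $\bx(n)=x(n)/n$ lie in the simplex $\Delta^{d-1}$. We describe them by their limit set and by the occupation measures
\[
\nu_n=\Bigl(\sum_{k=n_0}^n\frac1k\Bigr)^{-1}\sum_{k=n_0}^n\frac1k\,\delta_{\bx(k)}.
\]
When all entries of $A$ are $0$ or $1$, we speak of the urn of a directed graph.

For bi-stochastic $A$, Laruelle and Pag\`es \cite{LP} proved convergence to the centre under concave reinforcement, and gave conditions under which convex reinforcement avoids the centre. With two colours and symmetric interaction there is at most one phase transition in $\beta$; see \cite{CJ}. Costa and Jordan asked what further behaviour appears with more colours. For $d=3$ they found a symmetric matrix with three phases, and a cyclic graph whose limit set consists of periodic orbits when $\beta>4$.

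Our answer is that, up to an arbitrarily small perturbation, every smooth behaviour appears, with every smooth dependence on $\beta$. Let $I\subset(1,\infty)$ be a compact interval and $B$ the closed unit ball of $\R^m$. Call a family $(v_\beta)_{\beta\in I}$ of vector fields on $\R^m$ \emph{admissible} if it is smooth and compactly supported on $I\times\R^m$, and $\langle v_\beta(z),z\rangle<0$ for $|z|=1$. We write $\|\cdot\|_r$ for the supremum of the Euclidean operator norms of the derivatives of order at most $r$, in $\beta$ and the space variables together.

\begin{thm}\label{main}
Let $v$ be admissible, $r\ge2$ and $\varepsilon>0$. There exist a $d\times d$ matrix $A$ with entries in $\{0,1\}$, a number $\lambda>0$, a compactly supported family $\tilde v$ with $\|\tilde v-v\|_r<\varepsilon$, and $C^r$ embeddings $h_\beta:B\to\Delta^{d-1}$ with the following property. Fix any $\beta\in I$ and any initial composition, and let $\varphi$ be the flow of $\tilde v_\beta$. Then there is a random point $Z\in\R^m$ such that:
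\begin{enumerate}
\item almost surely $\varphi_t(Z)\in B$ for all large $t$, and
\[
\bigl|\bx(n)-h_\beta\bigl(\varphi_{\lambda\log n}(Z)\bigr)\bigr|\to0;
\]
\item the law of $Z$ is absolutely continuous;
\item the trajectory of $Z$ visits any given non-empty open subset of $B$ with positive probability.
\end{enumerate}
The same holds for every non-negative matrix close enough to $A$, with $\tilde v$ and $h$ depending on the matrix.
\end{thm}

Thus any robust property of Lebesgue-almost every trajectory of $v$ passes to the urn. To give examples, let $D$ be a compact region with smooth boundary, along which a smooth vector field points inwards. Call the maximal invariant set in $D$ a \emph{robust attractor} if the following holds for every $C^2$-close field. Its maximal invariant set in $D$, called the \emph{continuation}, is the support of a measure to which the time averages converge from almost every point of $D$. This is the \emph{physical measure}. Linearly stable points and cycles are robust attractors, as are transitive hyperbolic attractors \cite{BR}. So is the classical Lorenz attractor: it is robustly transitive and singular hyperbolic (\cite{Tuc}; see \cite[Section 2]{AM}), and such attractors have the required measure \cite{APPV}.

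\begin{cor}\label{phases}
Let $I_1,\dots,I_k$ be disjoint compact intervals in $(1,\infty)$, and attach to each a non-empty finite list of robust attractors in $\R^m$. There is a directed graph such that, for every $j$ and every $\beta\in I_j$, the limit set of its urn is almost surely an embedded continuation of an attractor on the $j$th list, and $\nu_n$ converges to the image of its physical measure. Every attractor on the list occurs with positive probability.
\end{cor}

For instance, one graph can give almost sure convergence for $\beta\in[1.1,2]$, a Lorenz attractor for $\beta\in[2.1,3]$, a random choice among seven cycles for $\beta\in[3.1,4]$, and convergence again for $\beta\in[4.1,5]$. Phase diagrams need not be finite either.

\begin{cor}\label{wild}
Let $I\subset(1,\infty)$ be a compact interval of positive length.
\begin{enumerate}
\item There is a directed graph for which $I$ splits into two sets with uncountable common boundary, such that the limit set is almost surely a periodic orbit for $\beta$ in the first, and almost surely a two-dimensional torus for $\beta$ in the second.
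\item There is a directed graph such that, for a residual set of $\beta$ in a subinterval of $I$, infinitely many different periodic orbits each have positive probability of being the limit set.
\end{enumerate}
\end{cor}

These graphs are large. Our second theorem shows that chaos needs only one more colour than the examples in \cite{CJ}, however close $\beta$ is to $1$.

\begin{thm}\label{four}
For every $\beta>1$ there is a non-empty open set of positive $4\times4$ matrices for which the equation $\dot x=H(x)-x$ has a Lorenz attractor. For these matrices, with positive probability $\nu_n$ converges to an invariant measure of positive entropy carried by this attractor.
\end{thm}

The meaning of ``Lorenz attractor'' here is recalled in Section \ref{secfour}. Four colours are necessary: for $d\le3$ the Poincar\'e--Bendixson theorem makes every recurrent point stationary or periodic, so all invariant measures have zero entropy. The next proposition, whose proof is short, shows that $\beta>1$ and the asymmetry of $A$ are also needed.

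\begin{prop}\label{sharp}
Let $A$ have positive entries. If $\beta\le1$, then $\bx(n)$ converges almost surely to a deterministic point. If $A$ is symmetric, then for every $\beta$ the limit set almost surely consists of fixed points of $H$.
\end{prop}

Realising arbitrary dynamics inside a special class of deterministic equations is an established idea. See Smale \cite{Sma} for competitive systems, Pol\'a\v cik \cite{Pol} and Vakulenko \cite{Vak} for dissipative systems, Torres de Lizaur \cite{TdL} for the Euler equation, and Andrade, Frongillo and Piliouras \cite{AFP} for replicator equations. From this literature we borrow the strategy of passing through a quadratic system with a slow manifold. The difficulties particular to \eqref{model} are that $A$ must be non-negative and independent of $\beta$, and that an almost sure statement requires control of the whole simplex. On the probabilistic side, convergence into an attractor with positive probability is known in great generality \cite{Ben99,FS}, but it does not say whether the process fills out the attractor.

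Section \ref{secsa} contains the probabilistic arguments. Theorem \ref{main} is proved in Section \ref{secgen} and Theorem \ref{four} in Section \ref{secfour}. Section \ref{secex} gives the examples behind the two corollaries.

\section{Stochastic approximation approach}\label{secsa}

Put $F(x)=H(x)-x$, with semiflow $\Phi$. Then
\begin{equation}\label{sa}
\bx(n+1)-\bx(n)=\frac{F(\bx(n))+\xi_{n+1}}{n+1},
\end{equation}
where the $\xi_{n+1}$ are bounded martingale differences with conditional covariance $\operatorname{diag}(H)-HH^T$, evaluated at $\bx(n)$. For $\beta\ge1$ the field $F$ is $C^1$ on the simplex and smooth in its interior. For $\beta<1$ we consider only positive $A$. We then replace the simplex by $\{x:\min_ix_i\ge\frac12\min_{i,y}H_i(y)\}$, in which the process eventually stays.

\begin{definition}
The \emph{global attractor} $\cA$ of a vector field on a compact set $X$ is the union of the trajectories which are defined and lie in $X$ for all $t\in\R$. A compact set $K$ is \emph{trapping} if $\Phi_t(K)\subset\operatorname{int}K$ for all $t>0$.
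\end{definition}

We use the following standard facts.
\begin{itemize}
\item[(A1)] The set $\cA(F)=\bigcap_t\Phi_t(\Delta^{d-1})$ attracts the simplex uniformly. Almost surely the limit set of $\bx(n)$ is internally chain transitive, and so lies in $\cA(F)$ \cite[Propositions 4.1, 4.2 and Theorem 5.7]{Ben99}.
\item[(A2)] An open set containing the global attractors of a family of fields for all $\beta\in I$ does the same for every uniformly close family. This follows from the Arzel\`a--Ascoli theorem.
\item[(A3)] $\cA(F)$ lies in the convex hull of $H(\cA(F))$, since $x(0)=\int_0^\infty e^{-t}H(x(-t))\,dt$ on a complete trajectory.
\item[(A4)] Where a smooth function attains its maximum over $\cA$, its derivative along the field vanishes.
\item[(A5)] A compact forward invariant set $S$ which attracts a neighbourhood of itself uniformly has arbitrarily small trapping neighbourhoods. Small sublevel sets of $\sup_{t\ge0}(2-e^{-t})\operatorname{dist}(\Phi_t(x),S)$ will do.
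\end{itemize}

\begin{proof}[Proof of Proposition \ref{sharp}]
Consider Hilbert's projective metric $\log\max_{i,j}(x_iy_j/x_jy_i)$. The map $x\mapsto x^\beta$ multiplies distances by $\beta$, and a positive matrix contracts them by a factor $\tau<1$ \cite{Bir}. Taking convex hulls preserves diameters. So (A3) gives $\operatorname{diam}\cA\le\beta\tau\operatorname{diam}\cA$, and for $\beta\le1$ the set $\cA$ is a point.

For symmetric $A$, put $u=Ax^\beta$ and $V=\frac1{2\beta}\log\langle x^\beta,u\rangle-\frac1{\beta+1}\log\sum_ix_i^{\beta+1}$, the functional behind the non-linear power method \cite{Boy}. It is homogeneous of degree zero, and its critical points are the zeros of $F$. By Cauchy--Schwarz,
\[
(\one^Tu)\,\langle\nabla V,F\rangle=\frac{\sum_ix_i^{\beta-1}u_i^2}{\langle x^\beta,u\rangle}-\frac{\langle x^\beta,u\rangle}{\sum_ix_i^{\beta+1}}\ge0,
\]
with equality only at those zeros. By Sard's theorem their image under $V$ has empty interior. Hence every internally chain transitive set consists of zeros of $F$ \cite[Proposition 6.4]{Ben99}.
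\end{proof}

The next result says that a slowly moving function of the urn follows a typical trajectory. Part (i) is a form of the shadowing in \cite[Section 8]{Ben99}. Part (ii) uses a Gaussian comparison at each scale, an idea found in \cite{FP,DR}.

\begin{prop}\label{typical}
Let $K$ be a trapping set in the interior of the simplex on which $F$ is $\Lambda$-Lipschitz for some norm, where $\Lambda\ge1$. Let $\pi$ be a $C^2$ submersion from a neighbourhood of $K$ to $\R^m$. Let $g$ be a compactly supported $C^2$ vector field on $\R^m$, with flow $\varphi$, such that
\[
D\pi\,F=g\circ\pi\ \text{ on }K,\qquad \sup\|Dg\|\le\kappa:=\frac1{100\Lambda}.
\]
Let $\mathcal E$ be the event that $\bx(n)\in K$ for all large $n$. There is a random point $Z\in\R^m$ such that:
\begin{enumerate}
\item almost surely on $\mathcal E$, $|\pi(\bx(n))-\varphi_{\log n}(Z)|\to0$;
\item $\pr(\mathcal E,\,Z\in\mathcal N)=0$ for every Lebesgue null set $\mathcal N$;
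\item if $x^0\in\operatorname{int}K$ and $O$ is a neighbourhood of $\pi(x^0)$, then with positive probability $\mathcal E$ occurs and the trajectory of $Z$ visits $O$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a large $n_1$ with $\bx(n_1)\in K$, and let $T$ be the first later time at which the process is outside $K$. As $\mathcal E$ is a countable union of events of the form $\{T=\infty\}$, it suffices to work with one of them.

\emph{(i)} Put $\Psi_k=\varphi_{-\log k}\circ\pi$ and $Z_k=\Psi_k(\bx(k))$. The function $(t,x)\mapsto\varphi_{-t}(\pi(x))$ is constant along trajectories of $F$ in $K$. Its first derivatives are $O(e^{\kappa t})$ and its second derivatives are $O(e^{2\kappa t})$. By Taylor's theorem, for $n_1\le k<T$,
\begin{equation}\label{incr}
Z_{k+1}-Z_k=\frac{D\Psi_k(\bx(k))\,\xi_{k+1}}{k+1}+O(k^{-2+2\kappa}).
\end{equation}
So $Z_{k\wedge T}$ converges to a limit $Z$, and Doob's inequality gives
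\begin{equation}\label{tail}
\E\Bigl[\sup_{k\ge n}|Z-Z_{k\wedge T}|^2\Bigm|\cF_n\Bigr]\le Cn^{-1+2\kappa}.
\end{equation}
By Borel--Cantelli along powers of two, $|Z-Z_{n\wedge T}|=O(n^{-1/3})$ almost surely. Since $\varphi_{\log n}$ is $n^\kappa$-Lipschitz, (i) follows.

\emph{(iii)} On $\{T>n\}$ put $y_k=\Phi_{\log(k/n)}(\bx(n))\in K$. From \eqref{sa} and the inequalities of Doob and Gronwall,
\begin{equation}\label{gron}
\E\Bigl[\max_{n\le k\le n'\wedge T}|\bx(k)-y_k|\Bigm|\cF_n\Bigr]\le C(n'/n)^\Lambda n^{-1/2}.
\end{equation}
Choose a compact $K_0\subset\operatorname{int}K$ whose interior contains $x^0$ and $\Phi_{\log2}(K)$. Trajectories from $K_0$ stay a fixed distance from the complement of $K$. Applying \eqref{gron} on successive dyadic blocks shows that, given $\bx(n_1)\in K_0$, we have $T=\infty$ with probability $1-O(n_1^{-1/2})$. By \eqref{tail}, $\varphi_{\log n_1}(Z)$ is also close to $\pi(\bx(n_1))$ with high probability. Finally, every colour can be added at every step, so $\bx(n_1)=x^0+O(1/n_1)$ with positive probability.

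\emph{(ii)} Put $n_j=\lceil n_1^{(1+4\kappa)^{j-1}}\rceil$ and $s_j=n_{j+1}^{-1/2}$. Let $G$ be an independent standard Gaussian vector, and let $\mu_j$ be the law of $Z+s_jG$ restricted to $\{T>n_j\}$. We claim that
\begin{equation}\label{tv}
\|\mu_{j+1}-\mu_j\|_{TV}\le Cn_j^{-\kappa/2}+C\,\pr(n_j<T\le n_{j+3}).
\end{equation}
The right side is summable, and each $\mu_j$ is absolutely continuous. So \eqref{tv} implies that their weak limit, the law of $Z$ on $\{T=\infty\}$, is absolutely continuous.

To prove \eqref{tv}, write $n=n_j$ and $n'=n_{j+3}$, and let $s$ be either $s_j$ or $s_{j+1}$. As $\kappa=1/(100\Lambda)$, we have $s\ge n^{-0.55}$, and the bound in \eqref{gron} is $O(n^{-1/4})$. For a Borel function $f$ with $|f|\le1$ put $\psi(z)=\E f(z+sG)$, so that $|D^i\psi|\le Cs^{-i}$ for $i\le3$. Condition on $\cF_n$ and suppose $T>n$. By \eqref{tail},
\[
\E|\psi(Z)-\psi(Z_{n'\wedge T})|\le Cs^{-1}(n')^{-1/2+\kappa}\le Cn^{-\kappa/2}.
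\]

Let $\Sigma_k(x)$ be the covariance of the martingale term in \eqref{incr} when $\bx(k)=x$. On $K$ its Lipschitz constant is $O(k^{-2+3\kappa})$. Its least eigenvalue is at least $ck^{-2-2\kappa}$, because all $H_i$ are positive on $K$ and $\pi$ is a submersion. For $n\le k<n'$ take centred Gaussian vectors $G_k$ with covariances $\Sigma_k(y_k)$, conditionally independent of each other and of the urn. Put $D_k=Z_{k+1}-Z_k$ if $k<T$, and $D_k=G_k$ otherwise. Then $Z_n+\sum_kD_k=Z_{n'\wedge T}$ unless $T\le n'$.

Following Lindeberg, replace the $D_k$ by the $G_k$ one at a time, starting from the last, and expand $\psi$ to third order. Steps with $k\ge T$ cost nothing. By \eqref{incr} and \eqref{gron}, the remaining steps change the expectation by at most
\[
C\bigl(s^{-1}n^{-1+2\kappa}+s^{-2}n^{-5/4+3\kappa}+s^{-3}n^{-2+3\kappa}\bigr)\le Cn^{-1/10}.
\]
Finally, the covariance of $\sum_kG_k$ has least eigenvalue at least $cn^{-1-2\kappa}$. Adding $sG$ therefore changes its law by at most $Csn^{1/2+\kappa}\le Cn^{-\kappa}$ in total variation. Altogether,
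\[
\E[\psi(Z);T>n]=\E\Bigl[f\Bigl(Z_n+\sum_kG_k\Bigr);T>n\Bigr]+O\bigl(n^{-\kappa/2}+\pr(n<T\le n')\bigr).
\]
The main term is the same for both values of $s$, which proves \eqref{tv}.
\end{proof}

\section{Proofs for the general case}\label{secgen}

The proof of Theorem \ref{main} has three steps. We realise $v$ inside a quadratic system with cubic damping. We then realise that system inside an urn whose matrix depends on $\beta$. Lastly we replace this family of matrices by one graph. All fields and maps in this section are families indexed by $\beta\in I$, and we often omit $\beta$.

\begin{definition}
Let $F$ be a field on a simplex or closed ball $X$, and let $g$ be a field near a closed ball $Y$ which points strictly inwards on $\partial Y$. We say that $F$ \emph{reduces to $g$ in class $C^k$} if there are $C^k$ maps $h$, defined near $Y$ with values in $\operatorname{int}X$, and $\pi$, defined near $h(Y)$, such that $\cA(F)\subset h(Y)$ and
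\begin{equation}\label{red}
\pi\circ h=\mathrm{id},\qquad F\circ h=Dh\,g,\qquad D\pi\,F=g\circ\pi.
\end{equation}
\end{definition}

This relation is transitive, since $\pi$ maps $\cA(F)$ into $\cA(g)$. It is preserved when both fields are multiplied by the same positive constant. Our reductions come from the following version of Fenichel's theorem \cite{Fen}. We include a proof because the constants must not depend on the number of fast variables.

\begin{lem}\label{slow}
Given $k\ge2$, $m$, $R$ and $\Gamma$, there are $\eta_0,C>0$ with the following property. For $z\in\R^m$ with $|z|\le2R$, and $w$ in the closed unit ball of any Euclidean space, consider
\[
\dot z=f(\beta,z,w),\qquad \dot w=-L(\beta,z)w+g(\beta,z,w),
\]
where $\langle Lw,w\rangle\ge|w|^2/\Gamma$, $\|L\|_{k+4}\le\Gamma$ and $\|f\|_{k+4}+\|g\|_{k+4}\le\eta\le\eta_0$. Then there are $C^k$ maps $\pi$ and $h(z)=(z,\theta(z))$, with $\|\theta\|_k\le C\eta$, satisfying \eqref{red} for this system and the field $f^0(z)=f(z,\theta(z))$, with $Y=\{|z|\le R\}$. Every complete trajectory in $\{|z|\le R,\ |w|\le1\}$ lies in $h(Y)$.
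\end{lem}

\begin{proof}
In the right-hand sides, compose $z$ with a fixed smooth compactly supported map into $\{|z|\le2R\}$ which is the identity near $Y$. The system is then defined for all $z$, and $\{|w|\le1\}$ is forward invariant. The image of $\{w=0\}$ at time $t$ is the graph of a function $\theta_t$ for as long as $D_z\theta_t$ stays bounded, and
\[
\partial_t\theta_t+D_z\theta_t\,f(z,\theta_t)=-L\theta_t+g(z,\theta_t).
\]
Let $M_j$ be the supremum of $|D^j\theta_t|$ up to the present time, and suppose $M_0,\dots,M_{k+3}\le1$. Differentiating $j\le k+3$ times in $(\beta,z)$ gives, along characteristics,
\[
\tfrac d{dt}D^j\theta_t=-LD^j\theta_t+O\bigl(\eta+\textstyle\sum_{i<j}M_i\bigr).
\]
The constant does not depend on the dimension of $w$, since we use operator norms. By induction $M_j\le C\eta$, so for small $\eta_0$ these bounds hold for all time. Similarly $\frac d{dt}\partial_t\theta_t=(-L+O(\eta))\partial_t\theta_t$, so $\partial_t\theta_t$ decays exponentially. Hence $\theta_t$ converges to a function $\theta$ with invariant graph and $\|\theta\|_{k+2}\le C\eta$.

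In the variable $\tilde w=w-\theta(z)$ the system is
\[
\dot z=f^0(z)+R_1\tilde w,\qquad \dot{\tilde w}=(-L+R_2)\tilde w,\qquad \|R_i\|_{k+1}\le C\eta.
\]
So $\tilde w_t$ decays exponentially, and complete trajectories lie on the graph. Differentiate the solution $j\le k$ times in $\beta$ and the initial point. By induction on $j$,
\[
D^jz_t=O(e^{C\eta t}),\qquad D^j\tilde w_t=O(e^{(C\eta-1/\Gamma)t}).
\]
Indeed, these derivatives solve a linear system with matrix $\operatorname{diag}(0,-L)+O(\eta+|\tilde w_t|)$, forced by products of lower derivatives. As $|\tilde w_t|$ is integrable, both are $O(e^{C\eta t})$. In the equation for $D^j\tilde w_t$, every term other than $(-L+O(\eta))D^j\tilde w_t$ has $\tilde w_t$ or one of its lower derivatives as a factor. This gives the second bound.

Let $\varphi$ be the flow of $f^0$. The time derivative of $\varphi_{-t}(z_t)$ is $D\varphi_{-t}(z_t)R_1\tilde w_t$, which decays exponentially in $C^k$ if $\eta_0$ is small. The limit $\pi=\lim_t\varphi_{-t}(z_t)$ is therefore $C^k$, and it satisfies \eqref{red}.
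\end{proof}

\subsection{Quadratic systems with cubic damping}

Write $u^S=\prod_{i\in S}u_i$ and $c(\beta)=(\beta^2-1)/3$. A \emph{cubic family} is a family of fields on $\R^N$ of the form
\[
G_i(u)=\sum_{|S|\le2}p_{i,S}(\beta)u^S-c(\beta)u_i^3,
\]
with smooth coefficients $p_{i,S}$ of any sign. For some $c_0>0$ and all large $R_Y$, such a family satisfies
\begin{equation}\label{diss}
\langle G(u),u\rangle\le-c_0|u|^4\qquad\text{for }|u|\ge R_Y.
\end{equation}

\begin{prop}\label{cubic}
Let $v,r,\varepsilon$ be as in Theorem \ref{main}. There are a cubic family $G$, a ball $Y$ of radius $R_Y\ge1$ satisfying \eqref{diss}, and $a,\eta>0$ with the following property. Every family $\tilde G$ on $Y$ with $\|\tilde G-G\|_{r+4}\le\eta$ reduces in class $C^r$ to $a\tilde v$ on $B$, for some compactly supported $\tilde v$ with $\|\tilde v-v\|_r<\varepsilon$.
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ near $B$ and supported in a slightly larger ball, and put $v^\sharp=\chi v-(1-\chi)z$. Then $v^\sharp+z$ has compact support, and $\langle v^\sharp,z\rangle\le-c_1|z|^2$ for $|z|\ge1$, with $c_1>0$.

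Under $z_j=\tan(\vartheta_j/2)$ the map $v^\sharp+z$ becomes a smooth function on a torus, and $(1\mp\mathrm iz_j)^{-1}=(1+e^{\pm\mathrm i\vartheta_j})/2$. Truncating its Fourier series therefore approximates it in $\|\cdot\|_r$, on all of $I\times\R^m$, by a linear combination of products $\prod_{s=1}^l(1\pm\mathrm iz_{j_s})^{-1}$. The coefficients are smooth in $\beta$. For each product introduce complex variables with
\[
\dot\zeta_0=1-\zeta_0,\qquad \dot\zeta_s=\tfrac12\zeta_{s-1}-(1\pm\mathrm iz_{j_s})\zeta_s\quad(1\le s\le l).
\]
For fixed $z$, the equilibrium value of $\zeta_l$ is $2^{-l}$ times the product. Collect all real and imaginary parts into a vector $w$, and rescale it by a constant. The equations become $\dot w=b-L(z)w$, where $|b|=1/5$, $L$ is affine and $\langle L(z)w,w\rangle\ge|w|^2/2$. Put $\omega(z)=L(z)^{-1}b$, so that $|\omega|\le2/5$. We have obtained a smooth matrix $M(\beta)$ for which $-z+M\omega(z)$ is as close to $v^\sharp$ in $\|\cdot\|_r$ as we wish.

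For small $\rho>0$ define a cubic family $G$ in $u=(z,w)$ by letting $\rho^2G$ be the field
\[
\dot z=\rho(-z+Mw)-\rho^2cz^3,\qquad \dot w=b-L(z)w-\rho^2cw^3.
\]
Fix $R\ge2$ with $R>\sup_\beta\|M\|$. Choose $Y$ so that \eqref{diss} holds and its interior contains $\{|z|\le2R,\ |w-\omega(z)|\le1\}$. Applying (A4) to $|w|^2$ and then to $|z|^2$ shows that $|w|\le2/5$ and $|z|<R$ on $\cA(G)$. So by (A2), if $\eta\le1$ is small enough in terms of $\rho$, then $\cA(\tilde G)\subset\{|z|<R,\ |w-\omega(z)|<1\}$.

In the variables $z$ and $\tilde w=w-\omega(z)$, the field $\rho^2\tilde G$ is
\[
\dot z=\rho(-z+M\omega(z)+M\tilde w)+O(\rho^2),\qquad \dot{\tilde w}=-L(z)\tilde w+O(\rho),
\]
with errors measured in $\|\cdot\|_{r+4}$. For small $\rho$, Lemma \ref{slow} applies and gives the reduced field $\rho v'$, where $v'=-z+M\omega(z)+O(\rho)$ in $\|\cdot\|_r$. Hence $\langle v',z\rangle<0$ for $1\le|z|\le R$, and $\cA(\tilde G)$ lies over $B$ by (A4). Take $a=1/\rho$ and $\tilde v=v+\chi(v'-v^\sharp)$, which equals $v'$ near $B$.
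\end{proof}

\subsection{An urn on the discrete cube}

The two-colour urn at its critical point has a cubic restoring force. A tensor power of it has $N$ such directions, and a small perturbation can couple them with either sign while keeping the matrix positive. The unperturbed matrix is the noise operator of Bonami \cite{Bon} at its hypercontractive threshold.

\begin{prop}\label{cube}
Let $G$ be a cubic family satisfying \eqref{diss} with $R_Y\ge1$, and fix $k$. For small $\delta>0$ there is a smooth family $A(\beta)$ of positive $2^N\times2^N$ matrices, with fields $F_\beta$, as follows. There are coordinates $(u,w)$, independent of $\beta$, in which $\cA(F_\beta)\subset\{|u|<R_Y,\ |w|<1\}$. On $Q=\{|u|\le2R_Y,\ |w|\le1\}$ the field is
\begin{equation}\label{normal}
\dot u=\delta^2\bigl(G(u)+O(\delta)\bigr),\qquad \dot w=-L(\beta)w+O(\delta),
\end{equation}
with errors measured in $\|\cdot\|_k$. Here $L$ is diagonal with entries $1-\beta^{-j}$, $1\le j<N$. As $\delta\to0$, the region $Q$ shrinks to the centre of the simplex, and the value of $F_\beta$ at the centre tends to $0$.
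\end{prop}

\begin{proof}
The colours are the points $\sigma\in\{-1,1\}^N$, and
\[
A_{\sigma\tau}(\beta)=\prod_{i=1}^N\Bigl(1+\frac{\sigma_i\tau_i}\beta\Bigr)+\sum_{i=1}^N\sum_{|S|\le2}\delta^{3-|S|}\beta^{-|S|}p_{i,S}(\beta)\,\sigma_i\tau^S.
\]
This matrix is positive for small $\delta$, and all its column sums are $2^N$. Put $\psi(t)=\tanh(\beta\operatorname{artanh}t)$, with $\psi(1)=1$. Then $\psi(t)<\beta t$ on $(0,1]$, and
\begin{equation}\label{psi}
\psi(t)/\beta=t-c(\beta)t^3+O(t^5).
\end{equation}

First let $\delta=0$. Write $\sigma^{(i)}$ for $\sigma$ with its $i$th sign reversed. For $t\in[0,1]$ consider the convex cone
\[
C_t=\bigl\{x\ge0:\ |x_\sigma-x_{\sigma^{(i)}}|\le t(x_\sigma+x_{\sigma^{(i)}})\text{ for all }\sigma,i\bigr\}.
\]
The map $x\mapsto x^\beta$ sends $C_t$ into $C_{\psi(t)}$. The matrix $2^{-N}A$ is a product of $N$ commuting averaging operators. The $i$th divides $x_\sigma-x_{\sigma^{(i)}}$ by $\beta$ and preserves $x_\sigma+x_{\sigma^{(i)}}$, while the others preserve the inequalities with index $i$. So $H$ maps $C_t\cap\Delta^{2^N-1}$ into $C_{\psi(t)/\beta}$. If $t$ is minimal with $\cA\subset C_t$, then (A3) gives $t\le\psi(t)/\beta$, so $t=0$. Thus $\cA$ is the centre. By (A2), $\cA$ shrinks to the centre as $\delta\to0$, uniformly in $\beta$.

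Now put $\hat x(S)=\sum_\sigma x_\sigma\sigma^S$, and use the coordinates $z_i=\hat x(\{i\})$ and $w_S=\hat x(S)-z^S$ for $|S|\ge2$. With $q=x^\beta/\one^Tx^\beta$, the equations are
\[
\dot z_i=\frac{\hat q(\{i\})}\beta-z_i+\sum_{|S|\le2}\delta^{3-|S|}p_{i,S}\frac{\hat q(S)}{\beta^{|S|}},\qquad
\frac d{dt}\hat x(S)=\frac{\hat q(S)}{\beta^{|S|}}-\hat x(S)\quad(|S|\ge2).
\]
To first order at the centre, $\hat q(S)=\beta\hat x(S)$ for $S\ne\emptyset$. So the part of the system which is linear in $(z,w,\delta)$ is $\dot z=0$, $\dot w=-Lw$, where $L$ has diagonal entries $1-\beta^{1-|S|}$. When $w=0$, both $x$ and $q$ are product measures, and $\hat q(S)=\prod_{i\in S}\psi(z_i)$. Write $O_j$ for $O((|z|+|w|+\delta)^j)$. These two observations and \eqref{psi} give
\begin{equation}\label{expand}
\dot z=\delta^3G(z/\delta)+O_5+O_1|w|,\qquad \dot w=-Lw+O_4+O_1|w|.
\end{equation}

Let $z^*$ and $w^*$ be the maxima of $|z|$ and $|w|$ over $\cA$; both tend to $0$ with $\delta$. Applying (A4) to $|w|^2$ gives $w^*\le C(z^*+\delta)^4$. If $z^*\ge\delta R_Y$, then (A4) for $|z|^2$, with \eqref{diss}, gives $0\le-c_0(z^*)^4+C(z^*)^6$. This is false for small $\delta$. Hence $z^*<\delta R_Y$ and $w^*=O(\delta^4)$.

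Finally put $z=\delta u$ and replace $w$ by $\delta^3w$. Then \eqref{expand} becomes \eqref{normal}. The remainders in \eqref{expand} are smooth in $(\beta,u,w,\delta)$ and are $O(\delta^4)$. So each is $\delta^4$ times a smooth function, and the error bounds hold with all derivatives.
\end{proof}

\subsection{One graph for all exponents}

The next construction lets the urn measure its own exponent. Each new ball receives a label $\ell$ with probability proportional to $2^\ell$. Reinforcement then weights this label by $2^{\beta\ell}$, and these weights form a Bernstein basis.

\begin{prop}\label{graph}
Let $A(\beta)$ be a smooth family of positive $d'\times d'$ matrices, with fields $F_\beta$. Let $U$ be an open set containing every $\cA(F_\beta)$, let $Q\subset\operatorname{int}\Delta^{d'-1}$ be compact, and fix $k$ and $\eta>0$. There is a matrix $\hat A$ with entries in $\{0,1\}$ and no zero row or column, with fields $\hat F_\beta$, and a linear embedding $\iota:\Delta^{d'-1}\to\Delta^{d-1}$, such that:
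\begin{enumerate}
\item each coordinate of $\iota(y)$ is a positive multiple of a coordinate of $y$;
\item $\cA(\hat F_\beta)\subset\iota(U)$ for all $\beta\in I$;
\item for all small $s>0$, in affine coordinates $x=\iota(y)+sw^\circ$, the field $\hat F$ is within $\eta$ of $(F(y),-w^\circ)$ in $\|\cdot\|_k$ on $\{y\in Q,\ |w^\circ|\le1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A(\beta)=A^*(2^\beta/(1+2^\beta))$, where $A^*$ is smooth and positive on $[0,1]$. Bernstein polynomials converge with all derivatives, so
\[
(1+2^\beta)^{-J}\sum_{\ell=0}^J2^{\beta\ell}\binom J\ell A^*(\ell/J)\to A(\beta)\qquad\text{in }C^k(I).
\]
Fix a large $J$, approximate the coefficients by rationals and clear denominators. This gives positive integer matrices $M^0,\dots,M^J$ such that $\sum_\ell2^{\beta\ell}M^\ell$ is close to $A(\beta)$ up to a scalar factor. Scalar factors do not affect $H$. So the field $\bar F_\beta$ of this matrix is as close to $F_\beta$ as we wish, uniformly on the simplex and in $\|\cdot\|_k$ on $Q$. By (A2) we may assume $\cA(\bar F_\beta)\subset U$.

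Let $q=\max2^JM^\ell_{ij}$, and let $p\equiv1\pmod q$ be a large prime. Constants below do not depend on $p$. For $1\le a\le q$, let $S(a)$ be a union of $a$ cosets of the subgroup of $q$th powers in $\mathbb F_p^*$. It has $a(p-1)/q$ elements. The bound $\sqrt p$ for Gauss sums shows that its non-trivial Fourier coefficients have modulus at most $q\sqrt p$. The colours are the triples $(i,\ell,t)$ with $1\le i\le d'$, $0\le\ell\le J$ and $t\in\mathbb F_p$. Put
\[
\hat A_{(i,\ell,t),(j,\ell',t')}=\one\bigl\{t-t'\in S(2^\ell M^{\ell'}_{ij})\bigr\},\qquad
\iota(y)_{(i,\ell,t)}=\frac{2^\ell y_i}{p(2^{J+1}-1)}.
\]
Write $\hat A=A'+A''$, where $A'$ replaces each circulant $p\times p$ block by its mean. The range of $A'$ lies in the linear span of the image of $\iota$. The blocks of $A''$ have zero row and column sums, and $\|A''\|\le C\sqrt p$. In particular $A''\iota(y)^\beta=0$, and substitution gives $\hat F(\iota(y))=\iota(\bar F(y))$.

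Given $x$, put $y_i=\sum_{\ell,t}x_{(i,\ell,t)}$ and $w^\circ=x-\iota(y)$. The linear map $x\mapsto w^\circ$ annihilates the range of $A'$ and fixes that of $A''$. Hence
\begin{equation}\label{wcirc}
\dot w^\circ=-w^\circ+\frac{A''\bigl(x^\beta-\iota(y)^\beta\bigr)}{\one^T\hat Ax^\beta}.
\end{equation}
The column sums of $\hat A$ are at least $(p-1)/q$. So the denominator is at least $cp^{2-\beta}$, and every coordinate of $H(x)$ is $O(1/p)$. By (A3), the coordinates of any $x\in\cA(\hat F)$ are also $O(1/p)$. For such $x$ we have $|x^\beta-\iota(y)^\beta|\le Cp^{1-\beta}|w^\circ|$, so the fraction in \eqref{wcirc} is $O(p^{-1/2}|w^\circ|)$. For large $p$, (A4) forces $w^\circ=0$ on $\cA(\hat F)$, which proves (ii).

At $w^\circ=0$, the derivative of the fraction in $w^\circ$ is $(p-1)^{-1}A''$ times a diagonal matrix. The diagonal entries come from a finite list of smooth functions of $(\beta,y)$ which do not depend on $p$. So this derivative is $O(p^{-1/2})$ in $\|\cdot\|_k$ on $Q$. Fix a large $p$ and replace $w^\circ$ by $sw^\circ$. As $s\to0$, the field converges in $\|\cdot\|_k$ to $(\bar F(y),-w^\circ+O(p^{-1/2})w^\circ)$. This proves (iii).
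\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$, $Y$ and $a$ from Proposition \ref{cubic}. For small $\delta$ apply Proposition \ref{cube} with $k=r+8$. Then apply Proposition \ref{graph} with the same $k$ and $Q$, with $U=\{|u|<R_Y,\ |w|<1\}$, and with $\eta$ and $s$ small in terms of $\delta$. Let $A$ be $\hat A$ or any non-negative matrix close enough to it. With $W=(w,w^\circ)$, its field has the form
\[
\dot u=\delta^2\bigl(G(u)+O(\delta)\bigr),\qquad \dot W=-\operatorname{diag}(L,\mathrm{Id})\,W+O(\delta)
\]
in $\|\cdot\|_{r+8}$ on $\{|u|\le2R_Y,\ |W|\le1\}$. By (A2) its global attractor lies in $\{|u|<R_Y,\ |W|<1\}$. The dimension of $W$ depends on $\delta$, but the constants in Lemma \ref{slow} do not. So for small $\delta$ the field $F$ reduces in class $C^{r+4}$ to $\delta^2\tilde G$ on $Y$, where $\|\tilde G-G\|_{r+4}=O(\delta)$. By Proposition \ref{cubic} and transitivity, $F$ reduces in class $C^r$ to $\lambda\tilde v$ on $B$, where $\lambda=a\delta^2$. Let $h$ and $\pi$ be the maps of this reduction.

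To use Proposition \ref{typical} we need a Lipschitz constant independent of $\delta$. Let $x^*$ be the image of the centre under $\iota$. By Propositions \ref{cube} and \ref{graph}(i), we may assume that the coordinate region lies in the convex set $\{x^*/2\le x\le2x^*\}$ and that $H(x^*)\le2x^*$. On this set $H(x)\le2\cdot4^\beta x^*$. If $|\xi_j|\le x_j^*$ for all $j$, then the derivatives of $\log(Ax^\beta)_i$ and $\log\one^TAx^\beta$ in direction $\xi$ have modulus at most $2\beta$. So $F$ is Lipschitz there for the norm $\max_j|\xi_j|/x_j^*$, with constant
\[
\Lambda=\max_{\beta\in I}\bigl(1+8\beta4^\beta\bigr).
\]
Take $\delta$ so small that $\lambda(\|v\|_1+\varepsilon)\le1/(100\Lambda)$.

Fix $\beta$. The set $h(B)$ is forward invariant and contains $\cA(F)$. By (A1) and (A5) it has a trapping neighbourhood $K$ within the coordinate region, near which $\pi$ is a submersion satisfying \eqref{red}. Proposition \ref{typical} applies with $g=\lambda\tilde v$, and $\pr(\mathcal E)=1$ by (A1). This gives parts (ii) and (iii) of the theorem. Moreover $\bx(n)$ approaches $\cA(F)$, on which $h\circ\pi$ is the identity, and $\pi(\cA(F))$ is a compact subset of $\operatorname{int}B$. So Proposition \ref{typical}(i) gives part (i).
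\end{proof}

\section{Proofs for the four-colour case}\label{secfour}

We use two published results about the Shimizu--Morioka field
\[
\mathcal S(u)=\bigl(u_2,\ u_1-\gamma u_2-u_1u_3,\ -\alpha u_3+u_1^2\bigr).
\]
Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ} proved, with computer assistance, that for an open set of $(\alpha,\gamma)$ it satisfies the conditions of the Afraimovich--Bykov--Shilnikov geometric Lorenz model in a bounded, strictly forward invariant domain. These conditions persist under small smooth perturbations. We call the maximal invariant set in such a domain a \emph{Lorenz attractor}. It is singular hyperbolic: its stationary point is hyperbolic, and it carries a dominated splitting into a contracted line and a plane in which area is expanded.

Ara\'ujo \cite{Ara} proved that a singular hyperbolic attracting set of a $C^2$ field carries finitely many ergodic physical measures. Each has positive entropy, and from Lebesgue-almost every point attracted to the set, the time averages converge to one of them.

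The field $\mathcal S$ is a normal form for symmetric equilibria with three zero eigenvalues \cite{SST}. We show that a four-colour urn has such an equilibrium, with quadratic terms of the right signs.

\begin{proof}[Proof of Theorem \ref{four}]
Fix $(\alpha,\gamma)$ as above, and put $b=\beta-1$ and $e=b/10$. The colours are $(i,\sigma)\in\{1,2\}\times\{-1,1\}$. We use coordinates $(\zeta,p,q)$, and then $(\zeta,X,Y)$, given by
\[
4x_{(1,\sigma)}=1+\zeta+\sigma p,\qquad 4x_{(2,\sigma)}=1-\zeta+\sigma q,\qquad X=p,\qquad Y=2p-q.
\]
For small $\delta>0$, let $E$ be the matrix, in the coordinates $(p,q)$, of the linear map
\[
(X,Y)\mapsto(eY,\ \delta^2X/e-\delta\gamma Y).
\]
Let $N=(\mathrm{Id}+E)/\beta$. Let $M$ be the $2\times2$ matrix with eigenvalue $1$ on $(1,1)$ and eigenvalue $(1-\delta\alpha)/\beta$ on $(1,-1)$. Define
\[
A_{(i,\sigma),(j,\tau)}=\tfrac12\bigl(M_{ij}+\sigma\tau N_{ij}\bigr).
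\]
At $\delta=0$ we have
\[
\beta M=\mathrm{Id}+\frac b2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\beta N=\mathrm{Id}+\frac b{10}\begin{pmatrix}2&-1\\4&-2\end{pmatrix}.
\]
So $|N_{ij}|<M_{ij}$, and $A$ is positive for small $\delta$. It is bi-stochastic, multiplies $\zeta$ by $(1-\delta\alpha)/\beta$, and acts on $(p,q)$ by $N$.

Write $4x=\one+\xi$ and $O_3=O(|\xi|^3)$. Then
\[
\frac{4x^\beta}{\one^Tx^\beta}=\one+\beta\xi+\frac{\beta b}2\Bigl(\xi^2-\frac{|\xi|^2}4\one\Bigr)+O_3.
\]
The vector in brackets has $(\zeta,p,q)$-coordinates $((p^2-q^2)/2,\ 2\zeta p,\ -2\zeta q)$. Hence
\[
\dot\zeta=-\delta\alpha\zeta+(1-\delta\alpha)\frac b4(p^2-q^2)+O_3,\qquad
\binom{\dot p}{\dot q}=E\binom pq+b\zeta(\mathrm{Id}+E)\binom p{-q}+O_3.
\]
In terms of $X$ and $Y$ this is
\begin{align*}
\dot X&=eY+O(|\zeta X|+|\zeta Y|)+O_3,\\
\dot Y&=\delta^2X/e-\delta\gamma Y+4b\zeta X+O(\delta|\zeta X|+|\zeta Y|)+O_3,\\
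\dot\zeta&=-\delta\alpha\zeta-\tfrac34bX^2+O(\delta X^2+|XY|+Y^2)+O_3.
\end{align*}
Substitute
\[
X=\frac{\delta^{3/2}u_1}{b\sqrt{3e}},\qquad Y=\frac{\delta^{5/2}u_2}{eb\sqrt{3e}},\qquad \zeta=-\frac{\delta^2u_3}{4be}.
\]
The result is $\dot u=\delta(\mathcal S(u)+O(\delta))$ on bounded sets. The error bound holds with all derivatives, since the remainders are smooth in $(u,\sqrt\delta)$. So for small $\delta$ the field $F$ has a Lorenz attractor, and so does the field of every matrix close enough to $A$.

By (A5), take a small trapping neighbourhood $K$ of this attractor. Let $\pi=u$, and let $g$ be the field in these coordinates, cut off outside a fixed large ball. Then $\|Dg\|=O(\delta)$, while the Lipschitz constant of $F$ stays bounded as $\delta\to0$. So Proposition \ref{typical} applies. With positive probability the urn is asymptotic, in time $\log n$, to a trajectory attracted to the Lorenz attractor. By part (ii), this trajectory almost surely avoids the exceptional null set in Ara\'ujo's theorem at all rational times. Its time averages, and hence $\nu_n$, then converge to one of the physical measures.
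\end{proof}

\section{Examples}\label{secex}

We now choose particular families $v$. By Theorem \ref{main}(i), the limit set of the urn is the image under $h_\beta$ of the $\omega$-limit set of $Z$. If the time averages of $Z$ converge, then $\nu_n$ converges to the image of their limit. By part (ii), $\varphi_t(Z)$ almost surely avoids any given null set at all rational times.

\subsection{Prescribed phases}

\begin{lem}\label{extend}
Let $D\subset\operatorname{int}B$ be a non-empty compact region with smooth boundary, and let $v$ be a smooth family on $D$ pointing strictly inwards along $\partial D$. Then $v$ has an admissible extension such that, for every $C^1$-close family, the trajectory of Lebesgue-almost every point of $B$ enters $D$.
\end{lem}

\begin{proof}
Every component of $W=B\setminus\operatorname{int}D$ meets $\partial D$. So the cobordism $W$ has a Morse function $V$, equal to $0$ on $\partial D$ and $1$ on $\partial B$, with no critical point of index zero \cite[Theorem 8.1]{Mil}. Join $v$ to $-\nabla V$ by convex combination in a thin collar of $\partial D$, and cut off outside $B$. On $W$ the function $V$ decreases strictly, except at finitely many hyperbolic stationary points, each with an unstable direction.

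For a $C^1$-close field these points move slightly. Composing $V$ with a diffeomorphism close to the identity which translates them back gives a strict Lyapunov function again. So any trajectory staying in $W$ lies on one of finitely many stable manifolds of positive codimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{phases}]
For each $j$, shrink and translate the regions belonging to the $j$th list so that they are disjoint subsets of $\operatorname{int}B$. Apply Lemma \ref{extend} to their union to obtain a field $v^j$. Convex interpolation gives an admissible family equal to $v^j$ on $I_j$. Apply Theorem \ref{main} with $r=2$ and small $\varepsilon$. Almost surely the trajectory of $Z$ enters one of the regions, and its time averages converge to the physical measure there. Its $\omega$-limit set contains the support of that measure, so it is the whole continuation. Each region is entered with positive probability by part (iii).
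\end{proof}

\subsection{Uncountably many phase transitions}

To prove Corollary \ref{wild}(i), take a normally attracting torus in $\R^3$ on which $v_\beta$ is the linear flow with frequencies $(1,\beta)$. Let $D$ be a tubular neighbourhood, and apply Lemma \ref{extend} and Theorem \ref{main} with $r=3$. For small $\varepsilon$ the field $\tilde v_\beta$ has a $C^2$ invariant torus depending continuously on $\beta$, and every trajectory in $D$ is asymptotic to one on the torus \cite{HPS}.

The rotation number of the return map is continuous and close to $\beta$, so it is not constant. Where it is rational, every $\omega$-limit set is a periodic orbit. Where it is irrational, every $\omega$-limit set is the whole torus, by Denjoy's theorem \cite{KH}. The level set of each irrational value taken has a boundary point in $I$, and rational values are taken arbitrarily near that point. This gives uncountably many common boundary points.

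\subsection{Infinitely many limit cycles}

The theorem of Newhouse and Robinson \cite{New,Rob} concerns a smooth enough one-parameter family of surface diffeomorphisms which generically unfolds a quadratic homoclinic tangency of a dissipative saddle. It gives a nearby parameter interval in which a residual set of parameters have infinitely many periodic sinks.

To prove Corollary \ref{wild}(ii), suspend such a family of orientation-preserving disc embeddings in a solid torus inside $B\subset\R^3$, with the tangency at an interior point of $I$. Extend it to an admissible family. A generic unfolding persists under small perturbations of the family, so for $r=4$ and small $\varepsilon$ the theorem applies to the return maps of $\tilde v_\beta$. Each sink gives a periodic orbit with an open basin. By Theorem \ref{main}(iii), its image is the limit set with positive probability.

\subsection{Limitations}

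Theorem \ref{main} realises a perturbation of $v$ rather than $v$ itself, and the proof gives no useful bounds on $d$ or $\lambda$. It says nothing about a matrix given in advance. Theorem \ref{four} gives chaos with positive probability, and we do not know whether four colours can give it with probability one.

\end{document}
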